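\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\sB}{\mathcal B}
\newcommand{\sT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Poly}{\textup{\textbf{(Poly-$R_1$)}}}
\newcommand{\HKB}{$\mathbf{HK^h_B}$}
\newcommand{\HKU}{$\mathbf{HK^h_U}$}
\allowdisplaybreaks

\begin{document}

\title[Heat kernel estimates for subordinate Markov processes: a short proof]
{A short proof of the heat kernel estimates for subordinate Markov processes}
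\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two-sided heat kernel estimates for subordinate Markov processes due to Cho, Kim, Song and Vondra\v{c}ek, in their full generality. The proof rests on an elementary two-sided bound for $\E f(S_t)$, where $S$ is the subordinator and $f$ is any function that decreases at most polynomially.
\end{abstract}

\maketitle

\section{Introduction}

Subordination is a basic way of building jump processes from a given Markov process. The heat kernel of the new process is an average of the old one with respect to the law of the subordinator. This law is seldom explicit, so sharp bounds for the old kernel do not immediately yield sharp bounds for the new one. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} obtained such bounds in great generality and found that a new type of boundary behavior appears. Our aim is to give a short proof of their estimates. We begin with the model case.

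Let $D\subset\R^d$, $d\ge1$, be a bounded $C^{1,1}$ open set and let $\delta_D(x)$ be the distance from $x$ to $D^c$. Fix $\alpha\in(0,2]$, with $D$ connected if $\alpha=2$. Let $p_D$ be the heat kernel of the isotropic $\alpha$-stable process $Y^D$ killed on leaving $D$, and put
\begin{equation}\label{e:model-h}
h(s,x,y):=\Big(1\wedge\frac{\delta_D(x)^\alpha}{s}\Big)^{1/2}\Big(1\wedge\frac{\delta_D(y)^\alpha}{s}\Big)^{1/2}.
\end{equation}
By \cite{CKS} for $\alpha<2$ and \cite{Da,Zh} for $\alpha=2$, we have for $x,y\in D$ and $0<s\le1$,
\begin{equation}\label{e:model-small}
p_D(s,x,y)\asymp h(s,x,y)\times
\begin{cases}
s^{-d/\alpha}\wedge s|x-y|^{-d-\alpha},&\alpha<2,\\
s^{-d/2}\exp(-c|x-y|^2/s),&\alpha=2,
\end{cases}
\end{equation}
and for $s\ge1$,
\begin{equation}\label{e:model-large}
p_D(s,x,y)\simeq e^{-\lambda_1s}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2},
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ in $D$. Let $S$ be an independent subordinator with Laplace exponent $\lambda^\beta$, $\beta\in(0,1)$. The process $Y^D_{S_t}$ has heat kernel $q(t,x,y)=\E\,p_D(S_t,x,y)$. Set
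$$
\xi:=1\wedge\frac{(\delta_D(x)\wedge\delta_D(y))\vee t^{1/(\alpha\beta)}}{|x-y|},\qquad
\eta:=1\wedge\frac{(\delta_D(x)\vee\delta_D(y))\vee t^{1/(\alpha\beta)}}{|x-y|},
$$
with $\xi=\eta=1$ if $x=y$, and
$$
B^{\alpha,\beta}(t,x,y):=
\begin{cases}
\xi\eta,&\alpha=2,\\
\xi^{\alpha-\alpha\beta},&\alpha<2,\ \beta>1/2,\\
\xi^{\alpha/2}\eta^{\alpha/2-\alpha\beta},&\alpha<2,\ \beta<1/2,\\
\xi^{\alpha/2}\log(e+\eta/\xi),&\alpha<2,\ \beta=1/2.
\end{cases}
$$

\begin{thm}[{\cite[Theorem 1.1]{CKSV}}]\label{t:special}
Let $x,y\in D$.

\noindent{\rm(1)} For $0<t\le1$,
\begin{align*}
q(t,x,y)&\simeq h(t^{1/\beta},x,y)\,B^{\alpha,\beta}(t,x,y)\Big(t^{-d/(\alpha\beta)}\wedge\frac{t}{|x-y|^{d+\alpha\beta}}\Big)\\
&\simeq h(t^{1/\beta},x,y)\Big(t^{-d/(\alpha\beta)}\wedge\frac{tB^{\alpha,\beta}(t,x,y)}{|x-y|^{d+\alpha\beta}}\Big).
\end{align*}

\noindent{\rm(2)} For $t\ge1$, $\ q(t,x,y)\simeq e^{-t\lambda_1^\beta}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}$.
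\end{thm}

This is a special case of the main results of \cite{CKSV}, which are Theorems 4.2, 4.3 and 4.7 there. They allow bounded or unbounded subsets of metric measure spaces, general boundary functions, kernels with both a jump and a Gaussian part, and subordinators whose L\'evy tail $w$ has an arbitrary upper scaling index. We prove all three as Theorems \ref{t:main} and \ref{t:large} below. One imprecision in the original statement is addressed in Remark \ref{r:convention}.

The idea is as follows. Let $\phi$ be the Laplace exponent of $S$. Either $S_t$ is of order $a:=1/\phi^{-1}(1/t)$, or it is of the order of one large jump. If $s^pf(s)$ is almost increasing for some $p$ and $w$ satisfies global scaling conditions, this leads to
\begin{equation}\label{e:idea}
f(\eps a)+t\int_{2a}^\infty f(s)w(s)\frac{ds}{s}\ \lesssim\ \E f(S_t)\ \lesssim\ f(2a)+t\int_{2a}^\infty f(s)w(s)\frac{ds}{s}.
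\end{equation}
Proposition \ref{p:transfer} is a localized version of \eqref{e:idea}. The assumed bounds for $s\mapsto p_D(s,x,y)$ are functions of this kind. Each is essentially a sum of two terms, so substitution into \eqref{e:idea} gives the four terms of the off-diagonal estimate in \cite{CKSV}.

The proof in \cite{CKSV}, which is the only one we know in this generality, analyzes the law of $S_t$ through $H(\lambda)=\phi(\lambda)-\lambda\phi'(\lambda)$ and the inverse functions of $H$ and $\phi'$. It relies on the lower tail estimates of Jain and Pruitt \cite{JP}, on a series of results from \cite{CK1,CK2}, and on bounds from \cite{KS} for jumps of intermediate size. The integral defining $q$ is then estimated piece by piece, using integration by parts and a smoothing of the scale function from \cite{CKKW}. None of this is needed here. We use only the Laplace transform of $S_t$ and the Poisson description of its jumps, and we never differentiate $\phi$, the scale function or the boundary function.

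Several ingredients have precedents. The condition on $f$ appears in \cite[Lemma 2.6]{CKSV}, where it serves to handle small values of $S_t$. The negative moment bound in Lemma \ref{l:typical} is of a known type, see \cite[Theorem 2.1]{DSS}. Grzywny and Trojan \cite[Section 3]{GT} already used negative moments for the on-diagonal upper bound, as we do. Their elementary approach gives off-diagonal bounds in terms of $\phi$ rather than $w$, and their general lower bound assumes an upper scaling index less than one. Locating $S_t$ by applying Markov's inequality to its Laplace transform is done by Mimica \cite[Section 2]{Mi}. Proposition \ref{p:tail} is essentially \cite[Proposition 2.9]{CKSV}; see also \cite{CK1,Mi}. We prove it by truncation, a classical method for heavy-tailed sums (see \cite{Na}, and \cite{TY} for a random walk analogue). The simplification at this step comes from cutting the jumps only once, at the level $b$ where $tw(b)$ is of order one, instead of at a level defined through $H^{-1}$.

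Section \ref{s:sub} contains the estimates for subordinators. In Section \ref{s:setup} we state the assumptions on $p_D$ and put them in a form that covers bounded and unbounded sets at once. The general theorems are proved in Section \ref{s:main}, and Theorem \ref{t:special} is deduced in Section \ref{s:example}. Results of \cite{CKSV} are numbered as in its arXiv version.

\smallskip
\noindent{\bf Notations}: We use $\wedge$ and $\vee$ for minimum and maximum. We write $F\lesssim G$ if $F\le CG$, and $F\simeq G$ if $F\lesssim G\lesssim F$. Constants may depend on the data in the assumptions and on a fixed time horizon $T$, but not on $t,x,y$ or on the auxiliary variables $s,u,z,R$. The symbol $\asymp$ has the meaning of $\simeq$, except that a constant $c>0$ inside an exponential may differ between the upper and the lower bound.

\section{Estimates on distributions of subordinators}\label{s:sub}

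Let $S$ be a subordinator without drift, with L\'evy measure $\nu$, and put
$$
w(s):=\nu(s,\infty),\qquad \phi(\lambda):=\int_{(0,\infty)}(1-e^{-\lambda u})\,\nu(du).
$$
Thus $\E e^{-\lambda S_t}=e^{-t\phi(\lambda)}$, and $S_t$ is the sum of the points of a Poisson process with intensity $t\nu$, namely the jumps up to time $t$. We always assume the following condition from \cite{CKSV}.

\smallskip
\noindent\Poly\ For some $R_1\in(0,\infty]$, $c_1,c_2>0$ and $\beta_2\ge\beta_1>0$,
$$
c_1(u/s)^{\beta_1}\le \frac{w(s)}{w(u)}\le c_2(u/s)^{\beta_2},\qquad 0<s\le u<R_1.
$$

In particular $w>0$ on $(0,R_1)$ and $w(0+)=\infty$. Hence $S_t>0$ a.s., and $\phi$ is an increasing concave bijection of $(0,\infty)$. Define
$$
a=a(t):=1/\phi^{-1}(1/t),\qquad\text{so that}\quad t\phi(1/a)=1.
$$
Let $\sT:=(0,T]$ for a fixed $T<\infty$. If $R_1=\infty$, we also allow $\sT:=(0,\infty)$.

Since $1-e^{-z}\le1\wedge z\le\frac85(1-e^{-z})$ for $z\ge0$,
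\begin{equation}\label{e:phi-w}
\phi(1/s)\le\int\Big(1\wedge\frac us\Big)\nu(du)=\int_0^1w(su)\,du\le\frac85\,\phi(1/s),\qquad s>0.
\end{equation}
At $s=a$ this gives
\begin{equation}\label{e:basic}
tw(a)+\frac ta\int_{(0,a]}u\,\nu(du)\le\frac85.
\end{equation}

\begin{lemma}\label{l:typical}
{\rm(i)} For each $p>0$, $\ \sup_{t\in\sT}\E[(a/S_t)^p]<\infty$.

\noindent{\rm(ii)} $\P(S_t\le2a)\ge1/5$ for all $t>0$, and there is $\eps\in(0,1)$ such that $\P(\eps a\le S_t\le2a)\ge1/10$ for all $t\in\sT$.
\end{lemma}

\begin{proof}
(i) By \eqref{e:phi-w} and \Poly, $\phi(z/s)\gtrsim z^{\beta_1}\phi(1/s)$ for $z\ge1$ and $s<R_1$. Take $s:=a\wedge(R_1/2)$. Then $t\phi(1/s)\ge1$, and $s/a$ is bounded below for $t\in\sT$. By concavity, $t\phi(z/a)\ge(s/a)\,t\phi(z/s)\ge cz^{\beta_1}$ for $z\ge1$. Therefore
$$
\Gamma(p)\,\E[(a/S_t)^p]=\int_0^\infty z^{p-1}e^{-t\phi(z/a)}\,dz\le\frac1p+\int_1^\infty z^{p-1}e^{-cz^{\beta_1}}dz.
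$$

(ii) We have $e^{-1}=\E e^{-S_t/a}\le\P(S_t\le2a)+e^{-2}$, and $e^{-1}-e^{-2}>1/5$. By (i), $\P(S_t<\eps a)\le\eps\,\E[a/S_t]\le1/10$ for small $\eps$.
\end{proof}

\begin{prop}\label{p:tail}
There is $M>2$ such that for all $t>0$,
\begin{align}
\P(S_t>s)&\lesssim tw(s)&&\text{if }\ 2a\le s<R_1,\label{e:tail-up}\\
\P(s<S_t\le Ms)&\gtrsim tw(s)&&\text{if }\ 2a\le s<R_1/2.\label{e:tail-low}
\end{align}
\end{prop}

\begin{proof}
Let $b:=\inf\{u>0:tw(u)\le2\}$. By \eqref{e:basic}, $w(0+)=\infty$ and the right-continuity of $w$,
$$
0<b\le a,\qquad \mu:=tw(b)\le2<tw(b/2).
$$
Write $S_t=S'+S''$, where $S'$ is the sum of the jumps of size at most $b$.

Put $\theta:=1/(10b)$. Since $e^z-1\le1.1z$ on $[0,1/10]$ and $a\le s/2$, \eqref{e:basic} gives
$$
\log\E e^{\theta S'}=t\int_{(0,b]}(e^{\theta u}-1)\,\nu(du)\le1.1\,\theta\cdot\frac85a\le0.88\,\theta s.
$$
By Markov's inequality and \Poly,
$$
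\P(S'>0.9s)\le e^{-s/(500b)}\lesssim(b/s)^{\beta_2}\lesssim\frac{w(s)}{w(b/2)}\le tw(s).
$$
The variable $S''$ is a sum of a Poisson$(\mu)$ number of independent terms, each of which exceeds a given $u>0$ with probability at most $w(u)/w(b)$. If $n$ terms add up to more than $s/10$, one of them exceeds $s/(10n)$. Hence
$$
\P(S''>0.1s)\le\sum_{n\ge1}\frac{\mu^n}{n!}\,\frac{n\,w(s/(10n))}{w(b)}\le c_2\,tw(s)\sum_{n\ge1}\frac{2^{n-1}(10n)^{\beta_2}}{(n-1)!}.
$$
The last series converges, so \eqref{e:tail-up} holds.

Next, there is $L>1$ such that $w(Ls)\le w(s)/2$ for all $s<R_1/2$. Indeed, \Poly\ provides $L_0>1$ with $w(L_0s)\le w(s)/2$ for $s<R_1/L_0$. If $R_1=\infty$ take $L=L_0$. Otherwise take $L\ge L_0$ so large that $w(LR_1/L_0)\le w(R_1/2)/2$.

For $s$ as in \eqref{e:tail-low}, the number of jumps with size in $(s,Ls]$ is Poisson with mean $\mu'\in[tw(s)/2,\,2]$. The sum of the other jumps is independent of this number and is at most $S_t$. So it is at most $2a\le s$ with probability at least $1/5$, by Lemma \ref{l:typical}(ii). Thus
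$$
\P\big(s<S_t\le(L+1)s\big)\ge\tfrac15\,\mu'e^{-\mu'}\gtrsim tw(s),
$$
and we take $M:=L+1$.
\end{proof}

We come to the localized form of \eqref{e:idea}. When $R_1=\infty$, one recovers \eqref{e:idea} by letting $R\to\infty$.

\begin{prop}\label{p:transfer}
Let $A,p>0$ and let $f:(0,\infty)\to[0,\infty)$ be a Borel function with
\begin{equation}\label{e:f}
f(s)\le A(u/s)^pf(u),\qquad 0<s\le u.
\end{equation}
Then for $t\in\sT$ and $a\le R<R_1/8$,
\begin{align}
\E[f(S_t);\,S_t\le2R]&\lesssim f(2a)+t\int_{2a}^{4R}f(s)w(s)\frac{ds}{s},\label{e:transfer-up}\\
\E[f(S_t);\,S_t\le4MR]&\gtrsim f(\eps a)+t\int_{2a}^{4R}f(s)w(s)\frac{ds}{s}.\label{e:transfer-low}
\end{align}
The constants depend on $f$ only through $A$ and $p$.
\end{prop}

\begin{proof}
By \eqref{e:f}, for every $z>0$,
$$
\int_{z/M}^zf(s)\frac{ds}{s}\lesssim f(z)\lesssim\int_z^{2z}f(s)\frac{ds}{s}.
$$
Using this, and \eqref{e:f} itself when $z\le2a$, we get
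\begin{align*}
f(z)\1_{\{z\le2R\}}&\lesssim f(2a)\,(a/z)^p+\int_{2a}^{4R}f(s)\1_{\{z>(s/2)\vee2a\}}\frac{ds}{s},\\
f(z)\1_{\{z\le4MR\}}&\gtrsim f(\eps a)\1_{\{\eps a\le z\le2a\}}+\int_{2a}^{4R}f(s)\1_{\{s<z\le Ms\}}\frac{ds}{s}.
\end{align*}
Put $z=S_t$ and take expectations. The first terms on the right are handled by Lemma \ref{l:typical}. The integrals are handled by Proposition \ref{p:tail}, since $w((s/2)\vee2a)\le w(s/2)\lesssim w(s)$.
\end{proof}

\section{Setup and main assumptions}\label{s:setup}

We follow \cite[Section 3]{CKSV}, leaving out the reverse volume doubling condition and the scaling condition on $\Psi$, which we do not need.

Let $(E,\rho)$ be a separable metric space whose bounded closed subsets are compact, equipped with a Radon measure $m$ of full support. Let $V(x,r)$ be the measure of the open ball with center $x$ and radius $r$. We assume that there are $d_2>0$ and $R_E\in(0,\infty]$ such that, for each $k\ge1$,
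\begin{equation}\label{e:VD}
V(x,r')\le C(k)\,(r'/r)^{d_2}\,V(x,r),\qquad x\in E,\quad 0<r\le r'<kR_E.
\end{equation}
So volume doubling holds on every bounded range of radii, and for all radii if $R_E=\infty$.

Let $D\subset E$ be open and contain more than one point. Let $Y^D$ be a Hunt process in $D$, independent of $S$, with transition density $p_D$ relative to $m$. The heat kernel of $Y^D_{S_t}$ is
$$
q(t,x,y)=\E\,p_D(S_t,x,y).
$$
Fix strictly increasing functions $\Phi\le\Psi$ from $[0,\infty)$ to itself such that, for some $\alpha_1,\alpha_2>0$,
$$
(r'/r)^{\alpha_1}\lesssim\Phi(r')/\Phi(r)\lesssim(r'/r)^{\alpha_2},\qquad 0<r\le r'.
$$
The (generalized) inverse of $\Phi$ then satisfies
\begin{equation}\label{e:Phi}
(u/s)^{1/\alpha_2}\lesssim\Phi^{-1}(u)/\Phi^{-1}(s)\lesssim(u/s)^{1/\alpha_1},\qquad 0<s\le u.
\end{equation}
Put $\ell_D:=4\Phi(\diam D)+1$, with $\ell_D=\infty$ for unbounded $D$. A \emph{boundary function} is a function $h:(0,\infty)\times D\times D\to[0,1]$ such that

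\smallskip
(H1) $h(s,x,y)$ is non-increasing in $s$;

(H2) for some $\gamma\ge0$, $\ s^\gamma h(s,x,y)\lesssim u^\gamma h(u,x,y)$ whenever $0<s\le u<\ell_D$.

\smallskip
\noindent Fix a boundary function $h$ and $C_0\in\{0,1\}$. For $\kappa>0$ and $r=\rho(x,y)$, let
$$
K_\kappa(s,x,y):=\frac{1}{V(x,\Phi^{-1}(s))}\wedge\bigg(\frac{C_0s}{V(x,r)\Psi(r)}+\frac{\exp(-\kappa r^2/\Phi^{-1}(s)^2)}{V(x,\Phi^{-1}(s))}\bigg),
$$
with $K_\kappa(s,x,x):=1/V(x,\Phi^{-1}(s))$.

\begin{defn}
Consider, for some $\kappa_1,\kappa_2>0$, the estimate
\begin{equation}\label{e:HK}
h(s,x,y)K_{\kappa_1}(s,x,y)\lesssim p_D(s,x,y)\lesssim h(s,x,y)K_{\kappa_2}(s,x,y),\qquad x,y\in D.
\end{equation}
Condition \HKB\ means that $D$ is bounded, \eqref{e:HK} holds for $s\le1$, and for some $\lambda_D>0$,
\begin{equation}\label{e:HK-large}
p_D(s,x,y)\simeq e^{-\lambda_Ds}h(1,x,y),\qquad s\ge1,\quad x,y\in D.
\end{equation}
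Condition \HKU\ means that $D$ is unbounded, $R_E=\infty$ and \eqref{e:HK} holds for all $s>0$.
\end{defn}

From now on we are in one of the following two cases.

\smallskip
\noindent{\bf(B)} \Poly\ and \HKB\ hold, and $\sT=(0,T]$ with $T<\infty$ arbitrary.

\noindent{\bf(U)} \Poly\ holds with $R_1=\infty$, \HKU\ holds, and $\sT=(0,\infty)$.

\smallskip
\noindent In case (B) we adopt the normalization $\Phi(\diam D)<R_1/8$ of \cite{CKSV}. It is achieved by multiplying $\Phi$ by a small constant.

\begin{remark}\label{r:convention}
In case (B) the hypotheses remain true if $h$ is set equal to zero for $s\ge\ell_D$, so no lower or upper estimate can depend on those values. They occur in only one place, namely in \eqref{e:on} below when $T$ is so large that $a(t)\ge\ell_D$. There $h(a,x,y)$ must be read as $h(1,x,y)$, both here and in \cite[Theorem 4.2(i)]{CKSV}. If (H2) holds on every bounded time interval, as it does for \eqref{e:model-h}, these two quantities are comparable and the convention makes no difference.
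\end{remark}

We now treat the two cases together. Put $\bar s:=s\wedge1$ and $\lambda:=\lambda_D$ in case (B), and $\bar s:=s$ and $\lambda:=0$ in case (U). For fixed $x,y\in D$ write
$$
r:=\rho(x,y),\qquad h(s):=h(s,x,y),\qquad v(s):=V(x,\Phi^{-1}(s)),\qquad j:=\frac{C_0}{V(x,r)\Psi(r)},
$$
with $j:=0$ if $x=y$, and define
$$
g(s):=\frac{h(\bar s)}{v(\bar s)},\qquad G_\kappa(s):=\exp\Big(-\frac{\kappa r^2}{\Phi^{-1}(s)^2}\Big),\qquad f_\kappa(s):=g(s)\Big[1\wedge\big(jsv(s)+G_\kappa(s)\big)\Big].
$$

\begin{lemma}\label{l:model}
{\rm(i)} The function $g$ is non-increasing. Both $g$ and $f_\kappa$ satisfy \eqref{e:f}, with $A$ and $p$ independent of $x$ and $y$.

\noindent{\rm(ii)} $g(s)\simeq h(s)/v(s)$ for $s<\ell_D$. In case {\rm(B)}, $v\simeq1$ on every bounded subinterval of $[1,\infty)$, and $g(s)\simeq h(1)$ for $s\ge1$.

\noindent{\rm(iii)} $e^{-\lambda s}f_{\kappa_1}(s)\lesssim p_D(s,x,y)\lesssim e^{-\lambda s}f_{\kappa_2}(s)$ for all $s>0$.
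\end{lemma}

\begin{proof}
(i) Monotonicity follows from (H1). By (H2), \eqref{e:VD} and \eqref{e:Phi}, $g$ satisfies \eqref{e:f} with $p=\gamma+d_2/\alpha_1$, because $\bar u/\bar s\le u/s$ for $s\le u$. Multiplication by a non-negative non-decreasing function preserves \eqref{e:f}, and the bracket in $f_\kappa$ is such a function.

In case (U), (ii) is trivial and (iii) is \eqref{e:HK}. So assume (B).

(ii) Fix $x_0\in D$ and let $r_0:=\diam D+1$. Then $V(x_0,1)\le V(x,r_0)\le V(x_0,2r_0)$ for all $x\in D$, and \eqref{e:VD} gives the assertion on $v$. The rest follows, since $h(s)\simeq h(1)$ for $1\le s<\ell_D$ by (H1) and (H2).

(iii) For $s\le1$ this is \eqref{e:HK}. For $s\ge1$ we have $G_\kappa(s)\simeq1$ because $r\le\diam D$. Thus $f_\kappa(s)\simeq h(1)$, and the claim is \eqref{e:HK-large}.
\end{proof}

\section{Heat kernel estimates}\label{s:main}

Let $\psi(r):=1/\phi(1/\Phi(r))$, with $\psi(0):=0$. Recall that $a=1/\phi^{-1}(1/t)$. Then $\psi^{-1}(t)=\Phi^{-1}(a)$, and the inequalities $\psi(r)\le t$ and $\psi(r)\ge t$ mean $\Phi(r)\le a$ and $\Phi(r)\ge a$, respectively. In the latter case put
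$$
\sB_h(t,x,y):=\int_{2a}^{4\Phi(\rho(x,y))}h(s,x,y)w(s)\,ds.
$$

\begin{thm}[{\cite[Theorems 4.2 and 4.3]{CKSV}}]\label{t:main}
Assume {\rm(B)} or {\rm(U)}. Let $t\in\sT$, $x,y\in D$ and $r=\rho(x,y)$.

\noindent{\rm(i)} If $\psi(r)\le t$, then
\begin{equation}\label{e:on}
q(t,x,y)\simeq\frac{h(a,x,y)}{V(x,\psi^{-1}(t))}.
\end{equation}

\noindent{\rm(ii)} If $\psi(r)\ge t$, then
\begin{equation}\label{e:off}
\begin{split}
q(t,x,y)&\asymp\frac{C_0}{V(x,r)\Psi(r)}\Big(t\sB_h(t,x,y)+a\,h(a,x,y)\Big)\\
&\quad+\frac{h(a,x,y)}{V(x,\psi^{-1}(t))}\exp\Big(-\frac{c\,r^2}{\psi^{-1}(t)^2}\Big)+h(\Phi(r),x,y)\frac{tw(\Phi(r))}{V(x,r)}.
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Put $R:=\Phi(r)$. In both cases $R<R_1/8$ and $4R<\ell_D$, and $\lambda a$ and $\lambda R$ are bounded.

(i) Here $R\le a$. By Lemma \ref{l:model}(ii) and Remark \ref{r:convention}, the right side of \eqref{e:on} is comparable to $g(a)$. By Lemma \ref{l:model},
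$$
p_D(s,x,y)\lesssim g(s)\lesssim g(a)\big(1+(a/s)^p\big),\qquad s>0,
$$
so Lemma \ref{l:typical}(i) gives the upper bound. For $\eps a\le s\le2a$ we have $r\le\Phi^{-1}(a)\lesssim\Phi^{-1}(s)$, and hence $p_D(s,x,y)\gtrsim g(s)G_{\kappa_1}(s)\gtrsim g(a)$. Lemma \ref{l:typical}(ii) gives the lower bound.

(ii) Here $a\le R$. By Lemma \ref{l:model} and \eqref{e:tail-up},
$$
\E[p_D(S_t,x,y);\,S_t>2R]\lesssim g(R)\,\P(S_t>2R)\lesssim tg(R)w(R).
$$
Since $e^{-\lambda s}\simeq1$ for $s\le4MR$, Lemma \ref{l:model} and Proposition \ref{p:transfer} now yield
\begin{equation}\label{e:sandwich}
f_{\kappa_1}(\eps a)+tI_{\kappa_1}\lesssim q(t,x,y)\lesssim f_{\kappa_2}(2a)+tI_{\kappa_2}+tg(R)w(R),
\end{equation}
where $I_\kappa:=\int_{2a}^{4R}f_\kappa(s)w(s)s^{-1}ds$. It remains to identify these terms. Let $\kappa\in\{\kappa_1,\kappa_2\}$.

For $s\le4R$ we have $jsv(s)\le4Rv(4R)/(v(R)\Psi(r))\lesssim1$, because $\Psi(r)\ge R$. So the minimum in $f_\kappa$ can be dropped, and by Lemma \ref{l:model}(ii),
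\begin{equation}\label{e:two-terms}
f_\kappa(s)\simeq js\,h(s)+g(s)G_\kappa(s),\qquad 0<s\le4R.
\end{equation}
Together with (H1), (H2), Lemma \ref{l:model}(i) and \eqref{e:Phi}, this shows that
\begin{equation}\label{e:point}
f_\kappa(s)\asymp ja\,h(a)+g(a)G_c(a)\qquad\text{for }s\in\{\eps a,2a\}.
\end{equation}
Next, we claim that
\begin{equation}\label{e:gauss}
\int_{2a}^{4R}g(s)G_\kappa(s)w(s)\frac{ds}{s}\simeq g(R)w(R).
\end{equation}
The lower bound comes from $[2R,4R]$, where $G_\kappa\ge e^{-\kappa}$ and $gw\simeq g(R)w(R)$. For the upper bound, Lemma \ref{l:model}(i), \Poly\ and \eqref{e:Phi} give, for $s\le4R$,
$$
\frac{g(s)w(s)}{g(R)w(R)}\,G_\kappa(s)\lesssim(R/s)^{p+\beta_2}\exp\big(-c(R/s)^{2/\alpha_2}\big)\lesssim\frac sR,
$$
and we integrate against $ds/s$. (If $g(R)=0$, then $g\equiv0$ and there is nothing to prove.) By \eqref{e:two-terms} and \eqref{e:gauss},
\begin{equation}\label{e:integral}
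I_\kappa\simeq j\,\sB_h(t,x,y)+g(R)w(R).
\end{equation}
Insert \eqref{e:point} and \eqref{e:integral} into \eqref{e:sandwich}. Since $g(a)\simeq h(a)/V(x,\psi^{-1}(t))$ and $g(R)\simeq h(R)/V(x,r)$, the result is \eqref{e:off}.
\end{proof}

\begin{thm}[{\cite[Theorem 4.7]{CKSV}}]\label{t:large}
Assume \Poly\ and \HKB. For each $T>0$,
$$
q(t,x,y)\simeq e^{-t\phi(\lambda_D)}h(1,x,y),\qquad t\ge T,\quad x,y\in D.
$$
\end{thm}

\begin{proof}
By \eqref{e:HK-large} and Lemma \ref{l:model}, with $\lambda=\lambda_D$,
$$
h(1)e^{-\lambda s}\1_{\{s\ge1\}}\lesssim p_D(s,x,y)\lesssim h(1)e^{-\lambda s}(1+s^{-p}),\qquad s>0.
$$
We have $S_t\ge S_T$, and $S_t-S_T$ is independent of $S_T$ with $\E e^{-\lambda(S_t-S_T)}=e^{-(t-T)\phi(\lambda)}$. Therefore
$$
h(1)e^{-(t-T)\phi(\lambda)}\,\E[e^{-\lambda S_T};\,S_T\ge1]\lesssim q(t,x,y)\lesssim h(1)e^{-(t-T)\phi(\lambda)}\,\E[1+S_T^{-p}].
$$
The expectation on the right is finite by Lemma \ref{l:typical}(i). The one on the left is positive: if $w(u)>0$, then with positive probability $S$ has more than $1/u$ jumps larger than $u$ before time $T$.
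\end{proof}

\section{Example: subordinate killed stable processes}\label{s:example}

\begin{proof}[Proof of Theorem \ref{t:special}]
Take $\Phi(r)=\Psi(r)=r^\alpha$ and $h$ as in \eqref{e:model-h}, which satisfies (H1) and (H2) with $\gamma=1$. By \eqref{e:model-small} and \eqref{e:model-large}, \HKB\ holds with $\lambda_D=\lambda_1$, with $C_0=0$ if $\alpha=2$ and with $C_0=1$ if $\alpha<2$. In the latter case we use $e^{-\kappa z^2}\lesssim z^{-d-\alpha}$ to absorb the exponential term of $K_\kappa$. Also $w(s)=s^{-\beta}/\Gamma(1-\beta)$, $R_1=\infty$ and $a=t^{1/\beta}$. Part (2) is now Theorem \ref{t:large}.

For part (1), let $r=|x-y|$, $R=r^\alpha$ and $B=B^{\alpha,\beta}(t,x,y)$. If $R\le a$, then $\xi=\eta=1$ and both estimates reduce to \eqref{e:on}. Let $R\ge a$. Since $B\lesssim1$, both estimates amount to
\begin{equation}\label{e:goal}
q(t,x,y)\simeq h(a)\,B\,t\,r^{-d-\alpha\beta}.
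\end{equation}
Put $u_1:=\xi^\alpha R$ and $u_2:=\eta^\alpha R$. Then $a\le u_1\le u_2\le R$, and \eqref{e:model-h} gives
\begin{equation}\label{e:ratio}
h(s)\simeq h(a)\Big(1\wedge\frac{u_1}{s}\Big)^{1/2}\Big(1\wedge\frac{u_2}{s}\Big)^{1/2},\qquad a\le s\le4R.
\end{equation}
So the last term of \eqref{e:off} is comparable to $h(a)(\xi\eta)^{\alpha/2}tr^{-d-\alpha\beta}$. It dominates the exponential term, because
$$
a^{-d/\alpha}e^{-c(R/a)^{2/\alpha}}\lesssim a^{-d/\alpha}(a/R)^{d/\alpha+\beta+1}=(a/R)\,tr^{-d-\alpha\beta}\le(\xi\eta)^{\alpha/2}tr^{-d-\alpha\beta}.
$$
This proves \eqref{e:goal} for $\alpha=2$.

Let $\alpha<2$. Restricting the integral $\sB_h$ to $[2a,4a]$ and to $[2R,4R]$ shows that $t\sB_h\gtrsim ah(a)+tR^{1-\beta}h(R)$. Hence the term containing $\sB_h$ dominates the others in \eqref{e:off}, and $q(t,x,y)\simeq t\sB_h\,r^{-d-\alpha}$. Splitting the integral at $3u_1$ and $3u_2$ and using \eqref{e:ratio}, we find
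$$
\frac{\sB_h}{h(a)}\simeq u_1^{1-\beta}+u_1^{1/2}\int_{u_1}^{u_2}\frac{ds}{s^{1/2+\beta}}+u_1^{1/2}u_2^{1/2-\beta}\simeq
\begin{cases}
u_1^{1-\beta},&\beta>1/2,\\
u_1^{1/2}u_2^{1/2-\beta},&\beta<1/2,\\
u_1^{1/2}\log(e+u_2/u_1),&\beta=1/2.
\end{cases}
$$
In each case the right side is comparable to $R^{1-\beta}B$, which gives \eqref{e:goal}.
\end{proof}

\end{document}
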